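# A sharp upper bound theorem for Minkowski sums with prescribed g-vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito and Sanyal determined the maximum number of $k$-faces of a Minkowski sum of polytopes with given numbers of vertices. We prove an explicit bound, valid for arbitrary polytopes, in terms of the dimensions and toric $g$-vectors of the summands. For every choice of $f$-vectors of simplicial $d$-polytopes in $\mathbb R^d$, one family attains the bound for all $k$ at once. Consequences include a closed formula for the Adiprasito–Sanyal bound, the optimal threshold in its equality case, and a sharp bound for simplicial summands in terms of their numbers of facets.

## 1. Introduction

### Previous results

Let $P=P_1+\dots+P_m$ be a $d$-dimensional Minkowski sum, where $P_i$ has $n_i$ vertices. The maximum of $f_k(P)$ in terms of the $n_i$ was found for two and three full-dimensional summands in [KT1, KKT], and in general by Adiprasito and Sanyal [AS]. Karavelas and Tzanaki [KT2] gave a geometric proof for $m<d$. In both [AS] and [KT2] the maximum is defined recursively. Explicit formulas for $k=0$ are due to Weibel [W] and to Montúfar, Ren and Zhang [MRZ]. Exact bounds in terms of the numbers of facets are known for $d\le3$ [FW, FHW].

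To my knowledge, the theorem of [AS] is the best general upper bound to date. It sees only vertex numbers, and in high dimensions its extremal summands are neighborly. We replace it by a bound that sees the whole $g$-vector of each summand.

### New results

Write $g_Q(t)$ for the toric $g$-polynomial of a polytope $Q$. For simplicial $Q$ this is the usual $g$-polynomial, which is equivalent to the $f$-vector. Put

$$
A_Q(t)=\frac1t\left(\frac{g_Q(t)}{(1-t)^{\dim Q}}-1\right),\qquad B_Q(t)=-\frac1t\,A_Q(1/t).
$$

Rational functions are expanded at $t=0$, and $[t^j]$ extracts a coefficient. Fix $0\le k<d$. For $u,j\ge0$ set

$$
\kappa_k(u,j)=\binom{d-j}{d-k}-\binom{u+j}{d-k}\quad\text{if }u+2j<d,
$$

and $\kappa_k(u,j)=0$ otherwise. This number is positive if $u+2j<d$ and $j\le k$, and is zero otherwise. Define

$$
\boxed{\ \Phi_k(Q_1,\dots,Q_m)=\sum_{U\subseteq[m]}\ \sum_{j\ge0}\kappa_k(|U|,j)\,[t^j]\,(1-t)^d\Big(\prod_{i\in U}A_{Q_i}-(-1)^{d+|U|}\prod_{i\in U}B_{Q_i}\Big).\ }
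$$

**Theorem 1 (upper bound).** Let $Q_1,\dots,Q_m$ be arbitrary nonempty polytopes. Let $P$ be a $d$-dimensional affine image of $Q_1\times\dots\times Q_m$, for example a Minkowski sum $Q_1+\dots+Q_m$ of dimension $d$. Then

$$f_k(P)\le\Phi_k(Q_1,\dots,Q_m)\qquad(0\le k<d).$$

Call a polytope *admissible* if it is a simplex, or is simplicial of dimension at least $d$.

**Theorem 2 (sharpness).** Let $Q_1,\dots,Q_m$ be admissible, with $\sum\dim Q_i\ge d$. There are simplicial polytopes $Q_i'\subset\mathbb R^{\dim Q_i}$ with the same $f$-vectors as the $Q_i$, and linear maps $\pi_i:\mathbb R^{\dim Q_i}\to\mathbb R^d$ of maximal rank, such that $P=\sum\pi_i(Q_i')$ is $d$-dimensional and

$$f_k(P)=\Phi_k(Q_1,\dots,Q_m)\qquad\text{for all }0\le k<d.$$

In particular, **$\Phi_k$ is the exact maximum of $f_k(P_1+\dots+P_m)$ over simplicial $d$-polytopes in $\mathbb R^d$ with any prescribed $f$-vectors.**

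For example, for two simplicial $5$-polytopes in $\mathbb R^5$ with $n_i$ vertices and $e_i$ edges, the sharp bound on facets is

$$f_4(P_1+P_2)\le (n_1+1)e_2+(n_2+1)e_1-2n_1n_2-4(n_1+n_2)+20 .$$

For stacked summands with $n$ vertices each this equals $8n^2-28n-10$. The bound of [AS] is $n^3-2n^2-9n+20$.

Let $\Phi_k(\mathbf n)$ be the value of $\Phi_k$ on simplices with $n_1,\dots,n_m$ vertices. It is obtained by substituting

$$A_{Q_i}=\frac{(1-t)^{1-n_i}-1}{t},\qquad B_{Q_i}=1-\Big(\frac t{t-1}\Big)^{n_i-1}.$$

Summands are in *general position* if every proper face $F_1+\dots+F_m$ of their sum has dimension $\sum\dim F_i$. Such a face is *mixed* if all $\dim F_i>0$.

**Corollary 3.** Let $d\ge2$, and let $P=P_1+\dots+P_m\subset\mathbb R^d$ be $d$-dimensional, with $f_0(P_i)=n_i$.

**(a)** The maximum of $f_k(P)$ for given $\mathbf n$, which is the bound of [AS], equals $\Phi_k(\mathbf n)$.

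**(b)** If all $P_i$ are $d$-polytopes, then $\Phi_k(P_1,\dots,P_m)\le\Phi_k(\mathbf n)$. The inequality is strict if some $P_i$ is simplicial and not $\min(k+1,\lfloor d/2\rfloor)$-neighborly.

**(c)** Suppose each $P_i$ is a simplicial $d$-polytope with $r_i$ facets, and put $\gamma_i=(r_i-d-1)/(d-1)$. Then $f_k(P)$ is at most the value of $\Phi_k$ at dimensions $d$ and $g$-polynomials $1+\gamma_it$. This bound is attained whenever all $\gamma_i$ are integers.

**(d)** Suppose the $P_i$ are admissible and in general position. If $f_k(P)=\Phi_k(\mathbf n)$ for one $k\ge\lfloor d/2\rfloor-1$, then this holds for all $k$. The threshold cannot be lowered if $d\ge4$ and some $n_i\ge d+2$.

**(e)** If the $P_i$ are in general position, the number of mixed facets is at most the term $U=[m]$ of $\Phi_{d-1}(P_1,\dots,P_m)$. This is sharp for all $f$-vectors of admissible summands.

The threshold in [AS] corresponding to (d) is $k\ge d/2+m-2$. Part (e) refines their theorem on mixed facets. We do not claim sharpness for non-simplex summands of dimension less than $d$, and (c) does not address nonsimplicial summands.

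### Method and credit

We lift the sum to higher dimensions, two dimensions at a time, and count the new faces by rotating around a subspace of codimension two. Assigning normal cones to extreme rays of such a rotation, and sorting the rays by the summands involved, is an idea of Weibel [W]. Here we apply it to the lifts, with toric weights. Lemma 6 is a weighted form of the Dehn–Sommerville relations of [AS, KT2].

The extremal families consist of Billera–Lee polytopes [BL]. We give them special coordinates using alternating lexicographic directions, as in Shemer's sewing [Sh], and position them by a variant of the polynomial construction of Matschke, Pfeifle and Pilaud [MPP]. No result of [AS] is used.

## 2. Toric weights

Inequalities between polynomials or series are coefficientwise. For a nonempty polytope $F$ put $g_F^*(t)=t^{\dim F+1}g_F(1/t)$. We use three known facts, surveyed in [Br, §1].

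* **(T1)** [S2] We have $g_\varnothing=1$, $g_F(0)=1$, $\deg g_F\le\frac12\dim F$, and
 $$g_F^*(t)=\sum_{\varnothing\le G\le F}g_G(t)(t-1)^{\dim F-\dim G}.$$
 A pyramid has the same $g$-polynomial as its base. In particular, simplices have $g=1$.
* **(T2)** [Kar] $g_F\ge0$.
* **(T3)** [BM, Br] If $R$ is a vertex figure of $F$, then $g_F\ge g_R$.

Set $x=t/(1-t)$, so that $1+x=1/(1-t)$. For a polytope $F$ of dimension $a\ge0$ define

$$\omega(F)=g_F(1/t)\,x^a=\sum_j g_j(F)\,x^{a-j}(1+x)^j .$$

As a polynomial in $x$, it has degree $a$ and satisfies $\omega(F)\ge x^a$, with equality for simplices. As a series in $t$, it has order at least $a/2$.

For a set $\Gamma$ of faces, possibly containing $\varnothing$, put $H(\Gamma)=\sum_{G\in\Gamma}g_G(1/t)x^{\dim G+1}$. Replacing $t$ by $1/t$ in (T1) gives

$$
H(\text{all faces of }F)=\frac{g_F}{(1-t)^{a+1}},\qquad H(\partial F)=\frac{g_F-g_F^*}{(1-t)^{a+1}}. \tag{1}
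$$

From (1) and the definitions,

$$
\sum_{\varnothing\ne G\le F}\omega(G)=1+A_F,\qquad (-1)^a\omega(F)=1-B_F. \tag{2}
$$

Let $\operatorname{lin}F$ be the linear space parallel to $F$. Suppose $a\ge1$, and let $v\in\operatorname{lin}F$ be parallel to no facet. Call a facet with inner normal $c$ *positive* or *negative* according to the sign of $\langle c,v\rangle$. Let $\mu(F,v)$ be the sum of $\omega(G)$ over the nonempty faces $G$ that lie in no negative facet, including $G=F$.

**Lemma 4.** $(1-t)^a\mu(F,v)$ is a polynomial in $t$ with nonnegative coefficients.

*Proof.* Let $\Gamma^+$ and $\Gamma^-$ be the sets of faces contained in some positive, respectively negative, facet. Let $R$ be the $(a-1)$-dimensional projection of $F$ along $v$. The projection identifies $\Gamma^+\cap\Gamma^-$ with $\partial R$.

Let $F^\pm$ be the convex hull of $F$ and a point far away in direction $\pm v$. By the beneath–beyond description [G, §5.2], $\partial F^\pm$ consists of $\Gamma^\pm$ and the pyramids over the faces in $\Gamma^+\cap\Gamma^-$. Hence

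$$H(\partial F^\pm)=H(\Gamma^\pm)+xH(\partial R).$$

The vertex figure at the new point is combinatorially $R$, so $g_{F^\pm}\ge g_R$ by (T3).

We have

$$x\mu(F,v)=H(\{F\})+H(\Gamma^+)-H(\partial R)=H(\text{all faces of }F)-H(\Gamma^-).$$

Multiplying by $(1-t)^{a+1}$ and using (1) gives two expressions:

$$
\begin{aligned}
t(1-t)^a\mu(F,v)&=(g_{F^+}-g_R)+g_R^*+\big\{g_F^*-g_{F^+}^*\big\}\\
&=(g_{F^-}^*-t\,g_R^*)+\big\{g_F-g_{F^-}+t\,g_R\big\}.
\end{aligned}
$$

The first brace has no terms of degree at most $(a+1)/2$. The second has no terms of degree greater than $(a+1)/2$. Everything outside the braces is nonnegative by (T2) and (T3), since $g_{F^-}^*-tg_R^*=t^{a+1}(g_{F^-}-g_R)(1/t)$. So every coefficient is nonnegative. ∎

## 3. Normal cones and a symmetry

Assume that $Q_i\subset\mathbb R^{d_i}$ is full-dimensional, and put $N=\sum d_i\ge d$. We describe a linear map $\pi:\mathbb R^N\to\mathbb R^e$ by its transpose

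$$\rho=(\rho_1,\dots,\rho_m):\mathbb R^e\to\mathbb R^{d_1}\oplus\dots\oplus\mathbb R^{d_m}.$$

A vector *exposes* the face on which it is minimized. For $y\in\mathbb R^e$, let $F_i(y)$ be the face of $Q_i$ exposed by $\rho_i(y)$.

For $S\subseteq[m]$, an *$S$-tuple* is a family $G=(G_i)_{i\in S}$ of nonempty faces $G_i\le Q_i$. Put $\dim G=\sum\dim G_i$ and $\omega(G)=\prod\omega(G_i)$. Examples are $Q_S=(Q_i)_{i\in S}$ and $F_S(y)=(F_i(y))_{i\in S}$. We abbreviate $F(y)=F_{[m]}(y)$.

Let $\rho_G$ be $\rho$ followed by orthogonal projection to $\bigoplus_{i\in S}\operatorname{lin}G_i$. Define the closed polyhedral cone

$$K_G=\{y: G_i\subseteq F_i(y)\text{ for all }i\in S\}\subseteq\ker\rho_G .$$

Call $G$ *visible* if $K_G\ne\{0\}$. Call $\rho$ *transversal* if $\rho_{F(y)}$ is surjective for every $y\ne0$. Equivalently, $\pi$ is injective on each product $\prod F_i(y)$ with $y\neq0$. For a full-dimensional Minkowski sum, this is general position.

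**Lemma 5.** Let $\rho$ be transversal and let $G$ be a visible $S$-tuple. Then $K_G$ spans $\ker\rho_G$, has dimension $e-\dim G$, and has relative interior $\{y:F_S(y)=G\}$. It is a linear subspace if and only if $G=Q_S$. Moreover, the set of visible tuples is unchanged by small perturbations of $\rho$.

*Proof.* Take $0\ne y\in K_G$. For small $z$, the face $F_i(y+z)$ is the face of $F_i(y)$ exposed by $\rho_i(z)$. By transversality we can choose a small $z$ with $F_S(y+z)=G$.

Now $K_G$ is the preimage of the product of the normal cones of the $G_i$. We have just shown that the preimage of the relative interior of this product is nonempty. That preimage is therefore the relative interior of $K_G$, and it is open in $\ker\rho_G$. The map $\rho_G$ is surjective because $\rho_{F(y)}$ is, which gives the dimension. A cone is a subspace exactly when $0$ lies in its relative interior, and $F_S(0)=Q_S$.

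Invisible tuples stay invisible under perturbation, by compactness of the unit sphere. For visible $G$, surjectivity of $\rho_G$ ensures that its perturbation has a kernel vector close to $y+z$. This vector still exposes $G$. ∎

Two consequences will be used. First, for $0\ne y\in K_G$, the face of $K_G$ containing $y$ in its relative interior is $K_{F_S(y)}$. Second, if $\pi$ is onto, the $k$-dimensional proper faces of $\pi(\prod Q_i)$ correspond bijectively to the visible $[m]$-tuples of dimension $k$.

Fix $M>N$ with $M\equiv d\pmod 2$, and regard $\mathbb R^e$ as the span of the first $e$ coordinates of $\mathbb R^M$. Call $\rho:\mathbb R^M\to\mathbb R^N$ *generic* if $\rho_G|_{\mathbb R^e}$ has maximal rank for every tuple $G$ and every $e\le M$. Generic maps are dense. All their restrictions to the spaces $\mathbb R^e$ are transversal, since a map of maximal rank with nonzero kernel is surjective.

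Fix a generic $\rho$, and let $P\subset\mathbb R^d$ be the image of $\prod Q_i$ under the transpose of $\rho|_{\mathbb R^d}$. Then $\dim P=d$.

For a polyhedral cone $K$, let $\chi(K)$ be the Euler characteristic of its intersection with the unit sphere. Thus $\chi(K)=1-(-1)^{\dim K}$ if $K$ is a subspace, and $\chi(K)=1$ otherwise. Define

$$
W_S^e=\sum_{S\text{-tuples }G}\chi(K_G\cap\mathbb R^e)\,\omega(G),\qquad
Z_U^e=\sum_{S\subseteq U}(-1)^{|U\setminus S|}W_S^e .
$$

Since $N\ge d$, the tuple $Q_{[m]}$ is not visible in $\mathbb R^d$. So $W_{[m]}^d$ is the sum of $\omega(G)$ over the tuples corresponding to proper faces of $P$, and

$$
f_k(P)\le[x^k]W_{[m]}^d=\sum_{U\subseteq[m]}[x^k]Z_U^d. \tag{3}
$$

Equality holds in (3) if the $Q_i$ are admissible, because then all their faces of dimension less than $d$ are simplices.

In $\mathbb R^M$ every tuple is visible. By Lemma 5 and (2),

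$$W_S^M=\prod_{i\in S}(1+A_{Q_i})-(-1)^d\prod_{i\in S}(1-B_{Q_i}),$$

and therefore

$$
Z_U^M=\prod_{i\in U}A_{Q_i}-(-1)^{d+|U|}\prod_{i\in U}B_{Q_i}. \tag{4}
$$

**Lemma 6.** For every $U\subseteq[m]$,

$$[x^k]Z_U^d=\sum_{j\ge0}\kappa_k(|U|,j)\,[t^j](1-t)^dZ_U^d .$$

*Proof.* Let $\int$ denote integration over the unit sphere of $\mathbb R^d$ with respect to the additive Euler characteristic, which gives an open $r$-cell the value $(-1)^r$. For a polyhedral cone $K$ we have $\int 1_K=\chi(K)$ and $\int1_{\operatorname{relint}K}=(-1)^{\dim K-1}\chi(K)$. With Lemma 5 and (2), these two identities give, respectively,

$$
W_S^d=\int\prod_{i\in S}\big(1+A_{F_i(y)}\big),\qquad W_S^d=(-1)^{d-1}\int\prod_{i\in S}\big(1-B_{F_i(y)}\big).
$$

Writing $u=|U|$, we obtain

$$
Z_U^d=\int\prod_{i\in U}A_{F_i(y)}=(-1)^{d-1+u}\int\prod_{i\in U}B_{F_i(y)} .
$$

Since $A_F(1/t)=-tB_F(t)$, it follows that $Z_U^d(1/t)=(-1)^{d-1}t^uZ_U^d(t)$.

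Now $Z_U^d$ is a polynomial in $x$ of degree less than $d$. Hence $Y=(1-t)^dZ_U^d$ is a polynomial in $t$, and it satisfies $Y(t)=-t^{d-u}Y(1/t)$. Therefore

$$Y=\sum_{0\le 2j<d-u}\big([t^j]Y\big)\,(t^j-t^{d-u-j}).$$

Finally, $t^j/(1-t)^d=x^j(1+x)^{d-j}$, whose coefficient of $x^k$ is $\binom{d-j}{d-k}$. ∎

## 4. The upper bound

We keep the generic map $\rho$ of Section 3.

**Lemma 7.** For $1\le e\le M-2$ and every $U\subseteq[m]$, the expression $(1-t)^{e+1}(Z_U^{e+2}-Z_U^e)$ is a polynomial in $t$ with nonnegative coefficients.

*Proof.* Restrict $\rho$ and all cones to $\mathbb R^{e+2}$. Let $p:\mathbb R^{e+2}\to\mathbb R^2$ be the projection to the last two coordinates, so that $\ker p=\mathbb R^e$. Genericity gives:

$$
\text{if }\dim G\ge e,\text{ then }p\text{ is injective on }\ker\rho_G. \tag{5}
$$

By Lemma 5, $p$ is therefore injective on the span of every face of dimension at most two of any cone $K_G$.

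Every unit vector $y$ has $\dim F(y)\le e+1$. Call $y$ a *pivot* if equality holds. There are finitely many pivots, and each has $p(y)\neq0$ by (5). For a pivot $y$ put

$$T(y)=\{i:\dim F_i(y)>0\},\qquad \xi_y(z)=\det\big(p(y),p(z)\big).$$

*Step 1.* We claim that for every $S$-tuple $G$, with $K=K_G$,

$$
\chi(K)-\chi(K\cap\mathbb R^e)=\#\{\text{pivots }y\in K:\ T(y)\subseteq S,\ \xi_y\ge0\text{ on }K\}. \tag{6}
$$

A unit vector $y\in K$ is a pivot with $T(y)\subseteq S$ exactly when $\dim F_S(y)=e+1$, that is, when $y$ lies on a one-dimensional face of $K$. The case $K=\{0\}$ is trivial. There are three others.

* Suppose $K\cap\mathbb R^e\neq\{0\}$. By Lemma 5, $\mathbb R^e$ meets the relative interior of $K$, the dimensions of $K$ and $K\cap\mathbb R^e$ differ by two, and either both cones are subspaces or neither is. So the left side of (6) is zero. Also $p(K)=\mathbb R^2$, so the right side is zero.

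* Suppose $K\cap\mathbb R^e=\{0\}$ and $K$ is a nonzero subspace. If $K$ is a line, both sides equal $2$. Otherwise $K$ is a plane, and both sides equal $0$.

* Suppose $K\cap\mathbb R^e=\{0\}$ and $K$ is not a subspace. The left side is $1$. Since $\operatorname{relint}p(K)=p(\operatorname{relint}K)$ misses $0$, the cone $p(K)$ is a ray, a sector or a half-plane. It contains exactly one ray $\ell$ with $\det(\ell,\cdot)\ge0$ on $p(K)$.

  Consider the face $K'=\{z\in K:\det(\ell,p(z))=0\}$. The map $p$ has rank one on its span and is injective on its lineality space. If $\dim K'\ge2$, then $K'$ has a two-dimensional face, contradicting (5). So $\dim K'=1$, and $K'$ contains exactly one unit vector $y$ with $p(y)\in\ell$. The right side is $1$.

*Step 2.* Fix a pivot $y$, and write $F=F(y)=(F_i)$. The map $\rho_F$ is surjective with kernel $\mathbb Ry$, and $\xi_y(y)=0$. So there are unique $v_i\in\operatorname{lin}F_i$ with

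$$\xi_y(z)=\sum_i\langle\rho_i(z),v_i\rangle .$$

The vector $v_i$ is parallel to no facet of $F_i$. To see this, let $c\in\operatorname{lin}F_i$ be the inner normal of a facet, and choose $z$ with $\rho_F(z)=c$. Replacing $F_i$ by this facet gives a tuple of dimension $e$, and the kernel of its map is spanned by $y$ and $z$. By (5), $\langle c,v_i\rangle=\xi_y(z)\ne0$.

Let $S\supseteq T(y)$. The $S$-tuples $G$ with $y\in K_G$ are those with $G_i\le F_i$ for all $i\in S$. For such $G$, the tangent cone $K_G+\mathbb Ry$ is the preimage under $\rho_F$ of the product of the normal cones of the $G_i$ in the $F_i$. Thus $\xi_y\ge0$ on $K_G$ if and only if no $G_i$ lies in a facet of $F_i$ that is negative for $v_i$. The sum of $\omega(G)$ over these tuples is

$$\mu_y=\prod_{i\in T(y)}\mu(F_i,v_i),$$

which does not depend on $S$.

*Step 3.* By Steps 1 and 2, $W_S^{e+2}-W_S^e=\sum_{T(y)\subseteq S}\mu_y$. Möbius inversion gives

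$$Z_U^{e+2}-Z_U^e=\sum_{T(y)=U}\mu_y .$$

Each pivot has $\sum_i\dim F_i(y)=e+1$, so Lemma 4 finishes the proof. ∎

**Proof of Theorem 1.** The function $f_k$ is lower semicontinuous on $d$-polytopes in $\mathbb R^d$ in the Hausdorff metric [G, §5.3]. We may therefore perturb the map, leaving the $Q_i$ unchanged, and assume that $P$ comes from a generic $\rho$.

Sum Lemma 7 over $e=d,d+2,\dots,M-2$. Since $1/(1-t)$ has nonnegative coefficients,

$$E_U:=(1-t)^d\,(Z_U^M-Z_U^d)\ge0 .$$

By (4), Lemma 6 and the definition of $\Phi_k$,

$$
\Phi_k(Q_1,\dots,Q_m)-[x^k]W^d_{[m]}=\sum_{U\subseteq[m]}\sum_{j\ge0}\kappa_k(|U|,j)\,[t^j]E_U\ \ge\ 0. \tag{7}
$$

Together with (3), this proves the theorem. ∎

**Proposition 8 (equality).** Let the $Q_i$ be admissible, and let $P\subset\mathbb R^d$ be a $d$-dimensional image of $\prod Q_i$ given by a transversal $\rho:\mathbb R^d\to\mathbb R^N$. Then $f_k(P)=\Phi_k(Q_1,\dots,Q_m)$ if and only if, for every $S\subseteq[m]$, every $S$-tuple $G$ with

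$$\dim G\le k\quad\text{and}\quad 2\dim G+|S|<d$$

is visible.

*Proof.* By Lemma 5 we may assume that $\rho$ is the restriction of a generic map. Put $h_s=\min\big(k,\lfloor(d-1-s)/2\rfloor\big)$.

By (3) and (7), equality holds exactly when each $Z_U^M-Z_U^d$ vanishes in $t$-degrees at most $h_{|U|}$. Since $h_s$ is nonincreasing in $s$, Möbius inversion shows that this is equivalent to each $W_S^M-W_S^d$ vanishing in degrees at most $h_{|S|}$.

If $\dim G\ge d$, then $\omega(G)$ has order at least $d/2>h_{|S|}$, so $G$ is irrelevant. If $\dim G<d$, then $\omega(G)=x^{\dim G}$. By Lemma 5, its coefficient in $W_S^M-W_S^d$ is $0$ if $G$ is visible in $\mathbb R^d$, and $1$ otherwise. Here we use that $Q_S$ is visible whenever $\dim Q_S<d$. Since $x=t+t^2+\cdots$, the claim follows. ∎

## 5. Extremal families

### 5.1 A property of Billera–Lee spheres

Let $n\ge D+2$. Let $\mathcal L$ be the set of $(D+1)$-subsets $L\subseteq[n]$ such that each element of $[n]\setminus L$ is smaller than an even number of elements of $L$. These are the lower facets of the cyclic polytope $C(n,D+1)$. Order $\mathcal L$ by comparing increasingly sorted lists componentwise.

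We use the $g$-theorem in the following form [BL, S1]; see also [Kal] and [CSS, §3.2].

> For every simplicial $D$-polytope with $n\ge D+2$ vertices, there is a down-set $\mathcal B\subseteq\mathcal L$ generating a $D$-ball whose boundary is the boundary complex of a simplicial $D$-polytope with the same $f$-vector.

**Lemma 9.** Every $f$-vector of a simplicial $D$-polytope is realized by a simplicial polytope on the vertex set $[n]$ whose boundary complex $\Sigma$ satisfies

$$
X\in\Sigma,\quad X\cap[r]=\varnothing,\quad r+2|X|\le D\quad\Longrightarrow\quad X\cup[r]\in\Sigma. \tag{8}
$$

*Proof.* This is clear for a simplex. Otherwise take $\mathcal B$ as above, and let $\Sigma$ be the boundary of its ball. The facets of $C(n,D+1)$ containing a given face are connected through ridges containing that face. So it suffices to find two facets containing $X\cup[r]$, one in $\mathcal B$ and one outside it.

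Choose $L\in\mathcal B$ containing $X$. It is a disjoint union of pairs $\{b,b+1\}$, together with $\{1\}$ if $D+1$ is odd. Let $J$ be the union of the pairs that meet $X$, so that $|J|\le D-r$. Let $L'$ consist of $J$ and the $D+1-|J|$ smallest elements of $[n]\setminus J$.

The members of $L'$ above any nonmember form whole pairs, so $L'\in\mathcal L$. Also $L'\le L$, so $L'\in\mathcal B$. Finally, $L'\supseteq J\cup[r+1]\supseteq X\cup[r]$.

For the second facet, consider the polynomial

$$(n-\tau)\,\tau^{D-r-2|X|}\prod_{v\in[r]}(\tau-v)\prod_{v\in X}(\tau-v)^2 .$$

It has degree $D+1$ and negative leading coefficient. It is nonnegative on $[n]$ and vanishes on $X\cup[r]$. Hence it is a positive combination of facet polynomials $\pm\prod_{v\in L''}(\tau-v)$ of $C(n,D+1)$, each with $L''\supseteq X\cup[r]$. At least one of them has the minus sign, and its facet is not in $\mathcal L$. ∎

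### 5.2 Adapted coordinates

Call a simplicial $D$-polytope in $\mathbb R^D$ *adapted* if every face $G$ of dimension $a\geq 0$ with $2a+2\le D$ satisfies:

1. $G$ is exposed by a vector $(c_1,\dots,c_{2a+1},1,0,\dots,0)$;
2. projection to the first $2a+1$ coordinates is injective on $\operatorname{aff}G$.

**Lemma 10.** A simplicial polytope satisfying (8) is projectively equivalent to an adapted one.

*Proof.* Regard affine functions on the polytope as functions on $[n]$. They form a space $V_D$ of dimension $D+1$. Say that $\varphi$ *cuts out* $I\subseteq[n]$ if $\varphi\ge0$ and its zero set is $I$. Say that a subspace $V$ *carries* $I$ if some $\varphi\in V$ cuts out $I$ and the restriction $V\to\mathbb R^I$ is onto. Put

$$\mathcal U_e=\{X\cup[r]:\ X\in\Sigma,\ r\ge0,\ X\cap[r]=\varnothing,\ r+2|X|\le e\}.$$

We construct a flag $V_D\supset\dots\supset V_0$, with $\dim V_e=e+1$, such that $V_e$ carries every member of $\mathcal U_e$. For $V_D$ this is (8).

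Suppose $V_e$ has been constructed, with $e\ge1$. For each $I\in\mathcal U_e$ choose $\varphi_I\in V_e$ cutting out $I$. Define

$$w_e(\varphi)=\sum_{v=1}^n(-\delta)^{v-1}\varphi(v).$$

Take $\delta>0$ so small that each $w_e(\varphi_I)$ has sign $(-1)^{b-1}$, where $b=\min([n]\setminus I)$.

*Claim.* Let $I=X\cup[r]$ as above, and let $\sigma\in\{0,1\}$ satisfy $r+2|X|+\sigma\le e$. Then some $\varphi\in V_e$ cuts out $I$ and has $\operatorname{sign}w_e(\varphi)=(-1)^{r+\sigma}$.

To prove the claim, let $q\ge0$ be minimal such that $b=r+\sigma+1+2q\notin X$. Then $X$ has at least $q$ elements below $b$, so

$$(b-1)+2\,|X\setminus[b-1]|\le r+\sigma+2|X|\le e .$$

Thus $I'=X\cup[b-1]$ belongs to $\mathcal U_e$ and contains $I$. Its smallest nonmember is $b\le e+1\le n$. The function $\varphi=\varphi_{I'}+\eta\varphi_I$ has the required properties for small $\eta>0$.

Taking $I=\varnothing$ shows that $w_e\ne0$ on $V_e$. Set $V_{e-1}=V_e\cap\ker w_e$.

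For $I\in\mathcal U_{e-1}$, both values of $\sigma$ are allowed. A positive combination of the two resulting functions lies in $V_{e-1}$ and cuts out $I$. Also, subtracting a multiple of one of them moves any element of $V_e$ into $V_{e-1}$ without changing its values on $I$. So $V_{e-1}$ carries $I$, which completes the induction.

Since $V_0$ carries $\varnothing$, it is spanned by a strictly positive function $\psi_0$. For $e\ge1$ choose $\psi_e\in V_e$ with $w_e(\psi_e)=1$. The map $(\psi_1,\dots,\psi_D)/\psi_0$ is a projective transformation that preserves the combinatorial type.

Let $G$ be an $a$-face of the image, with $e=2a+2\le D$. By the claim with $r=\sigma=0$, its vertex set is cut out by some $\sum_{l\le e}c_l\psi_l$ with $c_e>0$. This gives property 1. Since $V_e$ carries this vertex set, projection to the first $e$ coordinates is injective on $\operatorname{aff}G$. By property 1, the $e$-th coordinate on $\operatorname{aff}G$ is an affine function of the earlier ones. This gives property 2. ∎

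For an adapted $Q\subset\mathbb R^D$ and $\varepsilon>0$, put $Q^\varepsilon=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^D)\,Q$. Write $G^\varepsilon$ for the face corresponding to $G$.

**Lemma 11.** Let $G$ be an $a$-face of an adapted $Q$, with $2a+2\le D$. There are linear maps $\theta^\varepsilon:\mathbb R^{D-2a-1}\to\mathbb R^{2a+1}$, tending to $0$ as $\varepsilon\to0$, with the following property. For every compact $C\subset\{b:b_1>0\}$ and all sufficiently small $\varepsilon$, the vector $(\theta^\varepsilon(b),b)$ exposes $G^\varepsilon$ for every $b\in C$.

*Proof.* Let $b^0=(1,0,\dots,0)$. By property 2, there is a linear map $\theta$ such that $(\theta(b),b)\perp\operatorname{lin}G$ for all $b$, and $(\theta(b^0),b^0)$ is the vector in property 1. Then $(\theta(b),b)$ exposes $G$ for all $b$ in an open cone around $b^0$. Put

$$b^\varepsilon=(b_1,\varepsilon b_2,\varepsilon^2b_3,\dots),\qquad \theta^\varepsilon(b)_l=\varepsilon^{2a+2-l}\,\theta(b^\varepsilon)_l\quad(1\le l\le 2a+1).$$

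Clearly $\theta^\varepsilon\to0$. The functional $(\theta^\varepsilon(b),b)$ on $Q^\varepsilon$ corresponds to $\varepsilon^{2a+2}(\theta(b^\varepsilon),b^\varepsilon)$ on $Q$, and $b^\varepsilon\to b_1b^0$ uniformly on $C$. ∎

### 5.3 Proof of Theorem 2

By Lemmas 9 and 10, we may replace each $Q_i$ by an adapted polytope in $\mathbb R^{d_i}$ with the same $f$-vector.

Identify $\mathbb R^d$ with the space of polynomials $y(\tau)$ of degree less than $d$. Define

$$
\lambda_{i,1}(y)=y(-i),\qquad \lambda_{i,l}(y)=y^{(l-2)}(i)\quad(l\ge2),\qquad \rho^0_i=(\lambda_{i,1},\dots,\lambda_{i,d_i}).
$$

Let $G$ be an $S$-tuple with $2\dim G+|S|<d$, and put $a_i=\dim G_i$. We show that $G^\varepsilon$ is visible for the family $(Q_i^\varepsilon)$ whenever $\varepsilon$ is small and $\rho$ is close to $\rho^0$.

The nonzero polynomial

$$y_0(\tau)=\prod_{i\in S}(\tau+i)(\tau-i)^{2a_i}$$

has degree $2\dim G+|S|<d$. For $i\in S$ it satisfies

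$$
\lambda_{i,l}(y_0)=0\quad(l\le2a_i+1),\qquad \lambda_{i,2a_i+2}(y_0)>0. \tag{9}
$$

For each $i\in S$, impose the following equations on $y$.

* If $2a_i+2\le d_i$, require that the first $2a_i+1$ coordinates of $\rho_i(y)$ equal $\theta_i^\varepsilon$ applied to the remaining coordinates. Here $\theta_i^\varepsilon$ is given by Lemma 11 for $G_i$.
* If $d_i\le2a_i+1$, require that $\rho_i(y)=c_i^\varepsilon$, where $c_i^\varepsilon$ exposes $G_i^\varepsilon$ and has norm at most $\varepsilon$.

As $\varepsilon\to0$ and $\rho\to\rho^0$, this affine system converges to

$$\lambda_{i,l}(y)=0\qquad\big(i\in S,\ l\le\min(2a_i+1,d_i)\big).$$

These are fewer than $d$ Hermite interpolation conditions at the distinct nodes $\pm i$, so they are linearly independent. They are satisfied by $y_0$. Hence all nearby systems have solutions $y$ that tend to $y_0$. Such a solution is nonzero, and by (9) and Lemma 11, $\rho_i(y)$ exposes $G_i^\varepsilon$ for every $i\in S$. So $G^\varepsilon$ is visible.

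There are finitely many tuples. Fix one sufficiently small $\varepsilon$, and put $Q_i'=Q_i^\varepsilon$. Choose $\rho$ close to $\rho^0$ and equal to the restriction of a map that is generic for $(Q_i')$. The transposes $\pi_i$ of the $\rho_i$ have maximal rank, and $\sum\pi_i(Q_i')$ is $d$-dimensional. Proposition 8 gives equality for every $k$. ∎

## 6. Proof of Corollary 3

**(a)** A polytope with $n_i$ vertices is an affine image of a simplex with $n_i$ vertices. Apply Theorems 1 and 2 to these simplices. In the extremal family, every single vertex is a visible tuple, because $d\ge2$. So the $i$-th summand has exactly $n_i$ vertices.

**(b)** Suppose $\dim Q_i=d$. By (2), $B_{Q_i}\equiv1\pmod{t^{\lceil d/2\rceil}}$, so we may replace $B_{Q_i}$ by $1$ in $\Phi_k$. Also $(1-t)^dA_{Q_i}=(g_{Q_i}-(1-t)^d)/t$. Thus $\Phi_k$ is an affine function of $g_{Q_i}$. For $1\le l\le d/2$, the coefficient of $g_l(Q_i)$ is

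$$
\alpha_l=\sum_{U\ni i}\ \sum_{a\ge0}\kappa_k(|U|,a+l-1)\,[t^a]\prod_{h\in U\setminus\{i\}}A_{Q_h}. \tag{10}
$$

All $A_{Q_h}$ have nonnegative coefficients. Hence $\alpha_l>0$ for $l\le k+1$, by the term $U=\{i\}$, and $\alpha_l=0$ for $l>k+1$.

Every $d$-polytope with $n$ vertices has $g_l\le\binom{n-d+l-2}{l}$ ([Ba]; see [Br, §1] for the nonrational case). A simplicial polytope has equality for all $l\le s$, where $s\le d/2$, exactly when it is $s$-neighborly. Finally, the series $A$ and $B$ of a cyclic $d$-polytope agree modulo $t^{\lfloor d/2\rfloor}$ with those of the simplex with the same number of vertices. The two are therefore interchangeable in $\Phi_k$, and (b) follows.

**(c)** For $u+2j<d$,

$$\kappa_k(u,j)=\sum_{s=u+j}^{d-j-1}\binom{s}{d-k-1}.$$

This is a sum of $d-u-2j$ consecutive terms of a convex sequence. Increasing $j$ by one removes the two outer terms, which does not increase the mean. For $u\ge1$ we have $d-u-2a\le d-1$, and so

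$$\kappa_k(u,a+l-1)\le\frac{d+1-2l}{d-1}\,\kappa_k(u,a).$$

By (10), $\alpha_l\le\frac{d+1-2l}{d-1}\alpha_1$. Since $r_i=\sum_{l\ge0}(d+1-2l)g_l(P_i)$, replacing $g_{P_i}$ by $1+\gamma_it$ does not decrease $\Phi_k$. The corresponding series $A$ stays nonnegative, so we can make this replacement for each $i$ in turn. For integral $\gamma_i$, the polynomial $1+\gamma_it$ is the $g$-polynomial of a stacked polytope with $r_i$ facets, and Theorem 2 gives sharpness.

**(d)** Write $P$ as an image of a product of simplices, as in (a). The hypotheses make this map transversal. For $S\ne\varnothing$, the inequality $2\dim G+|S|<d$ implies $\dim G\le\lfloor d/2\rfloor-1$. So the criterion of Proposition 8 for one $k\ge\lfloor d/2\rfloor-1$ implies it for all $k$.

For optimality, start with cyclic $d$-polytopes where $n_i>d$, and simplices elsewhere. For one $i$ with $n_i\ge d+2$, replace $g_{\lfloor d/2\rfloor}$ by $0$. By the $g$-theorem, the result is the $g$-vector of a simplicial $d$-polytope, and it still has $n_i$ vertices because $d\ge4$. By (10), the family given by Theorem 2 attains $\Phi_k(\mathbf n)$ exactly for $k\le\lfloor d/2\rfloor-2$.

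**(e)** By Lemma 5 we may assume that $\rho$ is generic. Then $[x^{d-1}]W_S^d$ counts the unit vectors $y\in\mathbb R^d$ with $\dim F_S(y)=d-1$, each with weight $\prod_i g_{F_i(y)}(1)\ge1$. By Möbius inversion, $[x^{d-1}]Z_{[m]}^d$ counts the mixed facets with these weights. Lemma 6 and $E_{[m]}\ge0$ give the bound. For the families of Theorem 2, all weights are $1$ and every term on the right of (7) vanishes, so equality holds. ∎
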